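\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\title[Lane formation in a Mean Field Game]{Lane formation in a Mean Field Game\\ with velocity interactions:\\ sharp threshold, segregation and periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\av}[1]{\langle #1\rangle}

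\begin{document}


\begin{abstract}
We prove that lanes form in the Cucker-Smale inspired Mean Field Game of Santambrogio and Shim, as conjectured by these authors. Two populations with arbitrary bounded densities cross in a corridor and interact through the kernel $\lambda e^{-|z|/\ve}$. As $\ve\to0$ there is an explicit critical value of $\lambda$: below it the minimizers of the potential stay mixed, and above it every local minimizer has lanes of macroscopic length and of width of order $\ve$. For minimizers, the period at the onset is $\sqrt2\pi\ve$, and segregation becomes complete as $\lambda\to\infty$. In this limit two uniform groups of comparable mass, coming from far away, arrange themselves in straight alternating lanes at distance $\ve\log\lambda$ from each other.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that rational pedestrians who walk in opposite directions, and who only dislike differences of velocity with their neighbors, organize themselves in lanes. We work in the deterministic Mean Field Game (MFG, see \cite{LL,HMC}) which Santambrogio and Shim \cite{SS} built after the Cucker-Smale model \cite{CS}. There, an agent chooses a curve $\gamma$ so as to minimize
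\[
\int_0^T\Big(\frac\delta2|\gamma'|^2+\frac\lambda2\int|\gamma'-\omega'|^2e^{-|\gamma-\omega|/\ve}dQ(\omega)\Big)dt+\Psi(\gamma(T)),
\]
where $Q$ is the distribution of the curves of all the agents. Equilibria are obtained in \cite{SS} as local or global minimizers of a non-convex potential $\cJ$.

Lanes are one of the motivations of that model, and \cite{SS} ends with a conjecture about them. Take the corridor $[-L,L]\times[0,1]$ and two populations with final costs $\Psi(x,y)=\mp x$. Then the populations should approximately segregate in lanes whose width is of order $\ve$. Nothing in the cost prescribes such a pattern: there is no preferred side, the kernel is isotropic, and the data may be constant across the corridor.

Lane formation has been studied at length for agents who follow a given law of motion. It appears in simulations of the social force model \cite{HM} and of driven colloids \cite{DHL}. Helbing and Vicsek \cite{HV} proposed that lanes minimize the overall intensity of the interactions, and Bacik, Bacik and Rogers \cite{BBR} explained their nucleation by a kinetic theory, which they tested in experiments. Stationary solutions describing lanes are studied in \cite{BHRW} for a PDE model with a side-stepping rule.

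Less is known for rational agents. Lachapelle and Wolfram \cite{LW} observed lanes numerically in a two-population MFG. For games with diffusion where the cost directly penalizes the presence of the other population, segregation is investigated in \cite{ABC}, and proved along stationary one-dimensional branches in \cite{CV}. See also \cite{GKM} for local turnpike properties of two-population systems, and \cite{Kar} for a threshold of linear instability expressed through the Fourier coefficients of a kernel. The work closest to \cite{SS} is that of Mazanti, Pfeiffer and Sadeghi Arjmand \cite{MPS}, who extend the existence theory to general pairwise costs and free final time, and identify the equilibria with the critical points of the potential. We know of no earlier proof that lanes emerge in a MFG.

We find that the conjecture holds above an explicit threshold and fails below it. For arbitrary bounded initial densities the threshold is
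\[
\lambda_c=\frac{3\sqrt3}{4\pi\sigma},
\]
where $\sigma$ is the norm of a bilinear form which measures how much time the agents have before they meet. For instance, if $\delta=1$ and two uniform groups of unit mass start at the two ends of a long corridor, then $\sigma\sim L$. As $\ve\to0$, no equilibrium has any structure wider than $O(\ve)$. If $\lambda<\lambda_c$, the minimizers of $\cJ$ have no structure at the scale $\ve$ either, and the groups walk through each other. If $\lambda>\lambda_c$, every local minimizer has lanes of width of order $\ve$ and of length of order one (Theorem \ref{threshold}). Just above the threshold, minimizers select the period $\sqrt2\pi\ve$ (Theorem \ref{onset}).

We then describe the minimizers for large $\lambda$, up to $\lambda\sim\ve^{-2}$, which corresponds to a kernel of fixed integral. The segregation becomes complete, even if the populations are initially mixed. If they are initially apart, the width of the lanes is of order $\ve\log\lambda$ (Theorem \ref{complete}). Finally, for two uniform groups of comparable mass which start far from each other, we identify the equilibrium itself at leading order (Theorem \ref{periodic}). There are straight, equidistant lanes, used alternately by the two populations, at distance $\ve\log\lambda$ from one another. All but a small fraction of the agents drift at constant speed to the nearest lane of their population, reach it when the groups meet, and stay there.

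Let us explain why the threshold can be computed. A second variation only tells when the mixed state is unstable, and in a non-convex problem a distant state could become better earlier. This does not happen here because, on an interval, the quadratic Wasserstein distance to the uniform measure is equal to an $\dot H^{-1}$ norm (a known identity, see \cite{Gra}). We prove a localized form of one half of this identity and apply it to each cross-section of each group. It shows that the linearized bound on what can be gained by stepping aside holds for displacements of any size at the scale $\ve$, including those which create vacuum or atoms. For large $\lambda$ the mechanism is different. The interaction acts as a hard constraint on the distance at which opposite agents pass, and periodicity comes from a one-dimensional problem with competing terms, in the spirit of \cite{AM}.

Section 2 sets up the model, the two quantities by which we measure lanes, and the constant $\lambda_c$. Section 3 deals with fixed $\lambda$: in 3.1 we bound the deviations of the agents, in 3.2 we express the interaction through the passing distances, in 3.3 we bound the gain from stepping aside, in 3.4 we prove the instability of the mixed state, and in 3.5 we conclude. Section 4 proves complete segregation. Section 5 proves periodicity and lists what is left open.

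\section{The model: two populations in a corridor}

Let $\Omega=[-L,L]\times[0,1]$ and $\Gamma=C([0,T];\Omega)$. We write $\gamma=(\gamma_1,\gamma_2)$ for a curve, $\be_1,\be_2$ for the canonical basis, and
\[
\eta(z)=e^{-|z|},\quad \eta_\ve(z)=\eta(z/\ve),\quad
V(\gamma,\omega)=\frac12\int_0^T|\gamma'-\omega'|^2\eta_\ve(\gamma-\omega)\,dt .
\]
We will often use $\int\eta=2\pi$ and $|\nabla\eta|\le\eta\le e^{-(|x|+|y|)/2}$.

The populations are labelled by a sign, and the population $\pm$ has the final cost $\mp x$. A linear change of time replaces $(\delta,T,\lambda)$ by $(1,T/\delta,\lambda/\delta)$, so we take $\delta=1$. Every curve carries the sign of its population, and we view a pair $(Q_+,Q_-)$ of measures on $\Gamma$ as one measure $Q$ on two copies of $\Gamma$. For a curve of sign $\pm$ we define the \emph{free curve} and the cost of deviating from it by
\[
\bar\gamma(t):=\gamma(0)\pm t\be_1,\qquad K(\gamma):=\frac12\int_0^T|\gamma'-\bar\gamma'|^2dt,
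\]
with $K=+\infty$ outside $H^1$. Up to a function of the initial point, the cost of an agent is
\[
F(\gamma,Q):=K(\gamma)+\lambda\int V(\gamma,\omega)\,dQ(\omega).
\]
When $\gamma$ has sign $+$ and $\omega$ has sign $-$, we always write
\[
\gamma(0)=(x,y),\quad\omega(0)=(\tx,\ty),\quad t_*=\frac{\tx-x}2,\quad Z=\gamma-\omega,
\]
and $\bar Z=\bar\gamma-\bar\omega=(2(t-t_*),y-\ty)$. Thus $t_*$ is the time at which the free curves pass each other. We set $\cD=\{(x,\tx):0<t_*<T\}$.

Our standing assumptions are the following.
\begin{itemize}
\item The initial distributions have densities $\rho_\pm$ with $0\le\rho_\pm\le\bar\rho$. We extend them by $0$ outside $\Omega$, call $m_\pm$ their masses and set $m=m_++m_-$.
\item The corridor is long enough to contain the free curves: $\rho_\pm(x,y)=0$ when $\pm x>L-T$.
\item The populations do meet: $M:=\int_\cD\int_0^1\rho_+(x,y)\rho_-(\tx,y)\,dy\,dx\,d\tx>0$.
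\end{itemize}

\begin{definition}
A measure $Q=(Q_+,Q_-)$ is admissible if $\gamma(0)$ has density $\rho_\pm$ under $Q_\pm$ and $\cK(Q):=\int K\,dQ<\infty$. It is an equilibrium if, moreover, $Q$-a.e.\ curve minimizes $F(\cdot,Q)$ among the curves with the same sign and initial point.
\end{definition}

The potential of the game is
\[
\cJ(Q):=\cK(Q)+\frac\lambda2\cV(Q,Q),\qquad\text{where}\quad\cV(Q,\tilde Q):=\iint V\,dQ\,d\tilde Q .
\]
Up to a factor $2$ and an additive constant, this is the functional of \cite{SS}. We take from \cite[Proposition 3.1, Theorem 3.1 and Section 5]{SS}, or from the general theory of \cite{MPS}, that $\cJ$ has a minimizer among admissible measures, and that every local minimizer for the weak convergence is an equilibrium. The word \emph{minimizer} alone means global minimizer. We denote by $\bar Q$ the \emph{free flow}, the admissible measure carried by the free curves.

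We measure lanes by two order parameters, similar to those used in simulations \cite{DHL}. Let $\rho_t^\pm$ be the law of $\gamma(t)$ under $Q_\pm$, and let $h,w\in(0,1]$ be a length and a width. The \emph{exposure} is $P_Q:=N_Q/N_{\bar Q}$, where
\[
N_Q(h,w):=\int_0^T(Q_+\otimes Q_-)\big(|Z_1(t)|\le h,\ |Z_2(t)|\le w\big)\,dt .
\]
It counts the opposite agents that an agent finds in a window around him or her, relative to the free flow. The \emph{minority mass} is
\[
\cM_Q(h,w):=\int_0^T\sum_S\min\{\rho_t^+(S),\rho_t^-(S)\}\,dt,
\]
where $S$ runs over the cells $[ih,(i+1)h)\times[jw,(j+1)w)$. If each cell is assigned at each time to the population which dominates it, $\cM_Q$ counts the agents who are in a wrong cell. For the free flow it is at least
\[
\cM_0:=\int_0^T\!\!\int_\Omega\min\{\rho_+(x-t,y),\rho_-(x+t,y)\}\,dx\,dy\,dt>0 .
\]
Lanes of length $h$ and width $w\ll h$ correspond to $P_Q(h,w)<1$, and complete segregation to $\cM_Q(h,w)\approx0$. The next lemma says that neither can occur at scales much larger than $\sqrt{\cK(Q)}$.

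\begin{lemma}\label{coarse}
We have $N_{\bar Q}(h,w)=(2M+o(1))hw$ as $h,w\to0$. If $Q$ is admissible and $\theta=\sqrt{\cK(Q)}/\min\{h,w\}$, then
\[
|P_Q(h,w)-1|\le C(\theta+\theta^2),\qquad\cM_Q(h,w)\ge\cM_0-C\theta^{2/3},
\]
where $C$ only depends on $L,T$ and $\rho_\pm$.
\end{lemma}

\begin{proof}
The number $N_{\bar Q}(h,w)$ is the integral over $[-h,h]\times[-w,w]$ of the function $\xi\mapsto\int_0^T\int\rho_+(z+\xi-t\be_1)\rho_-(z+t\be_1)\,dz\,dt$, which is continuous, nonnegative, and equal to $M/2$ at the origin. This gives the first claim, and also $N_{\bar Q}\ge chw$ for all $h,w\le1$.

Let $d(\gamma)=\|\gamma-\bar\gamma\|_\infty$, so that $d^2\le2TK$. If exactly one of $Z(t)$ and $\bar Z(t)$ lies in the window, then $\bar Z(t)$ is within $2\max\{d(\gamma),d(\omega)\}$ of its boundary. We fix the curve which realizes the maximum and integrate over the initial point of the other one. We get
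\[
|N_Q-N_{\bar Q}|\le C\int\big((h+w)d+d^2\big)dQ\le Chw(\theta+\theta^2).
\]
Finally, $\gamma(t)$ and $\bar\gamma(t)$ are in the same cell unless $d(\gamma)>r$ or $\bar\gamma(t)$ is within $r$ of the grid. These events have mass at most $C\cK(Q)/r^2+Cr/\min\{h,w\}$, and we choose $r=\theta^{2/3}\min\{h,w\}$.
\end{proof}

It remains to define the threshold. For real functions on $\Omega\times[0,T]$ we set
\begin{gather*}
B(u_+,u_-):=\int_\cD\int_0^1u_+(x,y,t_*)\,u_-(\tx,y,t_*)\,\rho_+(x,y)\rho_-(\tx,y)\,dy\,dx\,d\tx,\\
\|u\|_\pm^2:=\int_\Omega\int_0^T|\partial_tu|^2\rho_\pm\,dt\,dx\,dy,
\end{gather*}
and
\begin{equation}\label{lambdac}
\sigma:=\sup\big\{B(u_+,u_-):u_\pm(\cdot,0)=0,\ \|u_\pm\|_\pm\le1\big\},\qquad\lambda_c:=\frac{3\sqrt3}{4\pi\sigma}.
\end{equation}
The choice $u_\pm=t$ shows that $\sigma>0$. From $u(t)^2\le t\int_0^T|\partial_tu|^2$ and the Cauchy-Schwarz inequality we get $\sigma\le2LT\bar\rho$.

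\begin{remark}
Suppose that $\rho_\pm$ do not depend on $y\in[0,1]$ and that all the times $t_*$ lie in $[t_0,t_1]\subset(0,T)$. The same inequalities and the choice $u_\pm=\min\{t,t_0\}$ give $t_0\sqrt{m_+m_-}\le\sigma\le t_1\sqrt{m_+m_-}$. For a perfect mixture, $\rho_\pm=\bar\rho$ on $\{|x|\le L-T\}$, the Poincar\'e inequality and the choice $u_\pm=\sin(\pi t/2T)$ give $\sigma\to8\bar\rho T^2/\pi^2$ as $L\to\infty$.
\end{remark}

\section{Analysis of equilibria for short-range interactions}

In this section $\lambda$ is fixed and $\ve$ is small. Constants may depend on $\lambda$ and on the data, but not on $\ve$ or on the equilibrium. The terms $o(1)$ tend to $0$ with $\ve$, uniformly with respect to the measures under consideration.

\subsection{A uniform bound on the deviations}

\begin{lemma}\label{apriori}
There is $R\ge1$ such that, for small $\ve$, every equilibrium is concentrated on curves of the form
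\begin{equation}\label{tame}
\gamma=\bar\gamma+\ve U_\gamma,\qquad\|U_\gamma'\|_{L^2}\le R,\quad\|U_\gamma\|_\infty\le R .
\end{equation}
\end{lemma}

\begin{proof}
Comparing $\gamma$ with $\bar\gamma$ we obtain, for $Q$-a.e.\ $\gamma$,
\begin{equation}\label{compare}
K(\gamma)\le F(\gamma,Q)\le\lambda\int V(\bar\gamma,\omega)\,dQ(\omega).
\end{equation}
We have $\frac12|\bar\gamma'-\omega'|^2\le4+|\omega'-\bar\omega'|^2$, and the term $4$ is only needed when the signs are opposite. Since $\int\eta_\ve(\bar\gamma(t)-z)\,dQ(\gamma)\le4\pi\bar\rho\ve^2$ for every $z$, integrating \eqref{compare} gives $\cK(Q)\le4\pi\lambda\bar\rho\ve^2(4mT+2\cK(Q))$. Hence $\cK(Q)\le C\ve^2$ for small $\ve$.

Now take $\gamma$ of sign $+$, the other case being symmetric. By \eqref{compare},
\[
K(\gamma)\le2\lambda\cK(Q)+4\lambda\int\!\!\int_0^T\eta_\ve(\bar\gamma-\omega)\,dt\,dQ_-(\omega).
\]
The function $X=\bar\gamma_1-\omega_1$ satisfies $X'=2+v$ with $\int v^2\le2K(\omega)$. Since $1\le X'+v^2/4$,
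\[
\int_0^Te^{-|X|/2\ve}dt\le\int_0^Te^{-|X|/2\ve}X'dt+\frac{K(\omega)}2\le4\ve+\frac{K(\omega)}2 .
\]
Let $D$ be the $Q$-essential supremum of $\|\omega-\bar\omega\|_\infty$, which is finite because $\Omega$ is bounded. As $|\bar\gamma_2-\omega_2|\ge(|y-\ty|-D)_+$, we find
\[
K(\gamma)\le C\cK(Q)+C\ve\int_\R e^{-(|y-\ty|-D)_+/2\ve}d\ty\le C\ve(\ve+D).
\]
Therefore $D^2\le2TC\ve(\ve+D)$. This gives $D\le C\ve$, and then $K(\gamma)\le C\ve^2$.
\end{proof}

We call \emph{tame} an admissible measure which satisfies \eqref{tame}. If $Q$ is tame, so are $(Q_+,\bar Q_-)$ and $(\bar Q_+,Q_-)$. For tame $Q$ we set $\kappa(Q):=\cK(Q)/\ve^2=\frac12\int\|U_\gamma'\|_{L^2}^2dQ$. From $\eta_\ve(z-\omega(t))\le e^R\eta_\ve(z-\bar\omega(t))$ we get
\begin{equation}\label{local}
\int\eta_\ve(z-\omega(t))\,dQ(\omega)\le C\ve^2\qquad\text{for all }z\text{ and }t .
\end{equation}

\subsection{The distribution of the passing distances}

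We define a measure $g_Q$ on $\R$ by
\[
\int\varphi\,dg_Q:=\frac1{M\ve}\iint_{\{0<t_*<T\}}\varphi\Big(\frac{Z_2(t_*)}\ve\Big)dQ_+(\gamma)\,dQ_-(\omega).
\]
It records the lateral offsets, in units of $\ve$, with which opposite agents pass each other. We will see that it is close to the Lebesgue measure for the free flow, so we study the difference
\[
\Theta_Q(\varphi):=M\Big(\int_\R\varphi\,d\zeta-\int\varphi\,dg_Q\Big).
\]
By a \emph{test function} we mean an even $\varphi\in W^{2,1}(\R)$ with $|\varphi(\zeta)|\le Ce^{-|\zeta|/2}$. The main one is
\[
W(\zeta):=\int_\R\eta(s,\zeta)\,ds .
\]
It is decreasing on $[0,\infty)$, and it belongs to $W^{2,1}$ because, with $r=|(x,y)|$, the function
\begin{equation}\label{etayy}
\partial_{yy}\eta=e^{-r}\big(1-x^2r^{-2}-x^2r^{-3}\big)
\end{equation}
is integrable on $\R^2$. With the convention $\hat f(k)=\int fe^{-ik\cdot z}dz$, the classical formula for $\hat\eta$ gives $\hat W(k)=2\pi(1+k^2)^{-3/2}$. Hence
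\begin{equation}\label{beta}
\beta:=\max_kk^2\hat W(k)=\frac{4\pi}{3\sqrt3}=\frac1{\sigma\lambda_c},
\end{equation}
and the maximum is attained only at $k=\pm\sqrt2$.

\begin{lemma}\label{reduction}
Let $Q$ be tame.
\begin{enumerate}[(a)]
\item If $Q_+=\bar Q_+$ or $Q_-=\bar Q_-$, then $\Theta_Q(\varphi)=o(1)$ for every test function.
\item $\cV(Q_+,Q_-)=\ve^2\big(2\pi M-\Theta_Q(W)+o(1)\big)$.
\item If $Q$ is an equilibrium, then $\kappa(Q)\le2\lambda\Theta_Q(W)+o(1)$. If it is a minimizer, then $\kappa(Q)\le\lambda\Theta_Q(W)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose for instance that $Q_-=\bar Q_-$. Setting $\ty=y-\ve s$ we have
\[
M\int\varphi\,dg_Q=\int\!\!\int_{\{0<t_*<T\}}\int_\R\varphi\big(s+U_{\gamma,2}(t_*)\big)\rho_-(\tx,y-\ve s)\,ds\,d\tx\,dQ_+(\gamma).
\]
If we replace $\rho_-(\tx,y-\ve s)$ by $\rho_-(\tx,y)$ we obtain $M\int\varphi$. The error is at most $C\int e^{-|s|/2}\|\rho_-(\cdot-\ve s\be_2)-\rho_-\|_{L^1}ds=o(1)$.

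(b) We have $Z=\bar Z+\ve\Delta$ with $\Delta=U_\gamma-U_\omega$, so that
\begin{equation}\label{speed}
\big||Z'|^2-4\big|\le C\ve\big(1+|U_\gamma'|^2+|U_\omega'|^2\big).
\end{equation}
By \eqref{local}, replacing $|Z'|^2$ by $4$ changes $\cV(Q_+,Q_-)$ by $O(\ve^3)$. Next,
\[
2\int_0^T\eta_\ve(Z)\,dt=\ve\int\eta\Big(\Big(s,\frac{y-\ty}\ve\Big)+\Delta\Big(t_*+\frac{\ve s}2\Big)\Big)ds,
\]
where $s$ runs over the values such that $t_*+\ve s/2\in[0,T]$. When $0<t_*<T$ we freeze $\Delta$ at the time $t_*$, using $|\Delta(t)-\Delta(t_*)|\le2R|t-t_*|^{1/2}$, and we extend the integral to $\R$. This gives $\ve W(Z_2(t_*)/\ve)$. For the other values of $t_*$ we replace the integral by $0$. In both cases the error is at most
\[
C\ve\,e^{-|y-\ty|/2\ve}\big(\sqrt\ve+e^{-\dist(t_*,\{0,T\})/\ve}\big),
\]
whose integral over the initial points is $O(\ve^{5/2})$. We conclude by $\int W=2\pi$.

(c) By \eqref{local} we have $\cV(\bar Q_\pm,Q_\pm)=O(\ve^4)$. Integrating the second inequality in \eqref{compare} then gives
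\[
\cK(Q)+2\lambda\cV(Q_+,Q_-)\le\lambda\cV(\bar Q_+,Q_-)+\lambda\cV(Q_+,\bar Q_-)+O(\ve^4).
\]
For a minimizer we also have $\cK(Q)+\lambda\cV(Q_+,Q_-)\le\cJ(\bar Q)=\lambda\cV(\bar Q_+,\bar Q_-)$. We apply (a) and (b) to each term.
\end{proof}

\subsection{A sharp bound on the gain from stepping aside}

The following lemma is the key estimate. Its leading term does not depend on $R$.

\begin{lemma}\label{spectral}
For every tame $Q$ there is a signed measure $\nu$ on $\R$ such that
\[
|\nu|(\R)\le\sigma\kappa(Q)+o(1)\qquad\text{and}\qquad\Theta_Q(\varphi)=\int k^2\hat\varphi(k)\,d\nu(k)+o(1)
\]
for every test function $\varphi$. In particular, $\Theta_Q(W)\le\kappa(Q)/\lambda_c+o(1)$.
\end{lemma}

\begin{proof}
\emph{Step 1: construction of $\nu$.} We disintegrate $Q_\pm=\int Q_{\pm,x}\,dx$ with respect to the initial abscissa, and call $\mu^\pm_{x,t}$ the law of $\gamma_2(t)$ under $Q_{\pm,x}$. For a.e.\ $x$ we have $\mu^\pm_{x,0}=\rho_\pm(x,y)dy$. Consider the rescaled net mass which has crossed the level $y$,
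\[
G_\pm(x,y,t):=\frac1\ve\int\big(\one_{\gamma_2(0)\le y<\gamma_2(t)}-\one_{\gamma_2(t)\le y<\gamma_2(0)}\big)dQ_{\pm,x}(\gamma).
\]
It vanishes for $y\notin[0,1]$, it is bounded by $\bar\rho R$, and $\mu^\pm_{x,t}-\mu^\pm_{x,0}=-\ve\,\partial_yG_\pm$. We have
\[
M\int\varphi\,dg_Q=\int_\cD\iint\frac1\ve\varphi\Big(\frac{y-\ty}\ve\Big)d\mu^+_{x,t_*}(y)\,d\mu^-_{\tx,t_*}(\ty)\,dx\,d\tx,
\]
and, with shortened notation,
\[
\mu^+\otimes\mu^-=\mu^+\otimes\mu_0^-+\mu_0^+\otimes\mu^--\mu_0^+\otimes\mu_0^-+(\mu^+-\mu^+_0)\otimes(\mu^--\mu_0^-).
\]
We apply Lemma \ref{reduction}(a) to the first three terms and integrate by parts in the last one:
\[
\Theta_Q(\varphi)=\int_\cD\iint\frac1\ve\varphi''\Big(\frac{y-\ty}\ve\Big)G_+(x,y,t_*)\,G_-(\tx,\ty,t_*)\,dy\,d\ty\,dx\,d\tx+o(1).
\]
Divide $[0,1]$ into $n=\lceil\ve^{-1/2}\rceil$ equal intervals $I$, and denote by $\av f(y)$ the average of $f$ on the interval which contains $y$. The pairs $y,\ty$ in different intervals contribute at most $C\int|\varphi''(\zeta)|\min\{1,n\ve|\zeta|\}d\zeta=o(1)$. For the other pairs we use Plancherel's formula in $y$. We obtain the desired representation, where $\nu$ is the image under $\xi\mapsto\ve\xi$ of
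\[
-\frac1{2\pi}\Big(\int_\cD\sum_I\mathrm{Re}\Big[\overline{\widehat{G_+\one_I}(\xi)}\,\widehat{G_-\one_I}(\xi)\Big]dx\,d\tx\Big)d\xi .
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{massnu}
|\nu|(\R)\le\int_\cD\int_0^1\av{G_+^2}^{1/2}(x,y,t_*)\,\av{G_-^2}^{1/2}(\tx,y,t_*)\,dy\,dx\,d\tx .
\end{equation}

\emph{Step 2: flux and displacement.} We fix a population and drop its sign. For $y\in I$, let $u(x,y,t)$ be the quadratic mean of $U_{\gamma,2}(t)$ for the measure $Q_x$ conditioned on $\gamma_2(0)\in I$, with $u=0$ if this event is negligible. Then $0\le u\le R$, $u(\cdot,0)=0$, and $|\partial_tu|$ is at most the quadratic mean of $|U_\gamma'(t)|$. Consequently
\begin{equation}\label{normu}
\|u_+\|_+^2+\|u_-\|_-^2\le2\kappa(Q).
\end{equation}
We also set $E(x,y)=\int_{-R}^R|\rho(x,y-\ve s)-\av\rho(x,y)|\,ds$. This function is bounded and tends to $0$ in $L^1(\Omega)$.

Fix $(x,y,t)$ with $G>0$. Restrict $Q_x/\ve$ to the curves with $\gamma_2(0)\le y<\gamma_2(t)$, and let $f$ be the density of $s=(y-\gamma_2(0))/\ve$ for this measure. Then $f$ is supported in $[0,R]$, $f(s)\le\rho(x,y-\ve s)$, and $G\le\int f$. Therefore
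\[
G^2\le2\int_0^Rf(s)\Big(\int_0^sf\Big)ds\le2\av\rho\int_0^Rsf(s)\,ds+CE .
\]
The case $G<0$ is symmetric. In both cases,
\[
G^2\le\frac{2\av\rho}{\ve^2}\int\one_{\{y\text{ between }\gamma_2(0)\text{ and }\gamma_2(t)\}}\,|y-\gamma_2(0)|\,dQ_x(\gamma)+CE .
\]
We integrate over $y\in I$. For each curve the integrand has integral at most $\frac12\ve^2U_{\gamma,2}(t)^2$. Only the curves which start within $R\ve$ of $I$ contribute, and those among them which start outside $I$ have mass at most $2\bar\rho R\ve$. We get
\[
\av{G^2}\le\av\rho^2u^2+C(n\ve+\av E).
\]
Hence $\av{G^2}^{1/2}\le\rho u+R|\av\rho-\rho|+C(n\ve+\av E)^{1/2}$. The last two terms are bounded, depend neither on $t$ nor on $Q$, and tend to $0$ in $L^1(\Omega)$. From \eqref{massnu} and \eqref{normu} we conclude that
\[
|\nu|(\R)\le B(u_+,u_-)+o(1)\le\sigma\|u_+\|_+\|u_-\|_-+o(1)\le\sigma\kappa(Q)+o(1).
\]
The last claim follows from \eqref{beta}.
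\end{proof}

\subsection{Instability of the mixed state}

\begin{lemma}\label{unstable}
If $\lambda>\lambda_c$, there is $c>0$ such that, for small $\ve$, every local minimizer satisfies $\kappa(Q)\ge c$.
\end{lemma}

\begin{proof}
Since $\lambda\beta\sigma>1$, by density we can choose smooth functions $u_\pm$, vanishing at $t=0$ and near $\partial\Omega$, with $\|u_\pm\|_\pm=1$ and $\lambda\beta B(u_+,u_-)>1$.

The kernel is not smooth, but its singularity has a favorable sign. Let $\chi(r)\in[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ for $r\ge r_0$, and set
\[
H:=e^{-r}\big(1-\chi(r)(x^2r^{-2}+x^2r^{-3})\big).
\]
Then $|H|+|\nabla H|\le C\eta$, with $C$ depending on $\chi$. By \eqref{etayy}, we have $\partial_{yy}\eta\le H$ in the sense of distributions on every vertical line. This includes $\{x=0\}$, where the singular part of $\partial_{yy}\eta$ is negative. As $r_0\to0$ we have $H\to\partial_{yy}\eta$ in $L^1(\R^2)$, so $\hat H(0)\to0$ and $\hat H(\sqrt2\be_2)\to-\beta$. We fix $\chi$ such that
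\[
\Xi:=2+\lambda\hat H(0)\big(B(u_+^2,1)+B(1,u_-^2)\big)+2\lambda\hat H(\sqrt2\be_2)B(u_+,u_-)<0 .
\]

Let $Q$ be a local minimizer. It is tame by Lemma \ref{apriori}. For a phase $\vartheta\in\{0,\pi/2\}$ and a curve of sign $\pm$, set
\[
\phi_\gamma(t):=\pm\sqrt2\,u_\pm(\gamma(0),t)\cos\big(\sqrt2\,\gamma_2(0)/\ve+\vartheta\big),
\]
and let $Q^s$ be the image of $Q$ under $\gamma\mapsto\gamma+s\ve\phi_\gamma\be_2$. For small $\ve$ and $|s|\le1$ the new curves stay in $\Omega$, so $Q^s$ is admissible. For a function $f$ of $s$ we write $\mathsf D^2f=\limsup_{s\to0}(f(s)+f(-s)-2f(0))/s^2$. Local minimality gives $\mathsf D^2\cJ(Q^s)\ge0$ for both phases. The average of $\mathsf D^2\cK(Q^s)$ over the two phases is $2\ve^2$.

Take two curves of any signs, and write $Z=\gamma-\omega$ and $\psi=\phi_\gamma-\phi_\omega$. The functions $\psi$ and $\psi'$ are bounded independently of $\ve$. The integrand of $V$ becomes
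\[
\tfrac12\big(|Z'|^2+2s\ve Z_2'\psi'+s^2\ve^2\psi'^2\big)f(s),\qquad f(s)=\eta(Z/\ve+s\psi\be_2),
\]
and we have $|Z_2'|\le\ve(|U_\gamma'|+|U_\omega'|)$, $|f(s)-f(-s)|\le C|s|\eta_\ve(Z)$ and
\[
f(s)+f(-s)-2f(0)\le s^2\psi^2H(Z/\ve)+C|s|^3\eta_\ve(Z).
\]
We integrate, use \eqref{local} for the terms containing $\psi'$, and let $s\to0$:
\[
\mathsf D^2\cV(Q^s,Q^s)\le\frac12\iint\!\!\int_0^T|Z'|^2H(Z/\ve)\,\psi^2\,dt\,dQ\,dQ+C\ve^4 .
\]
The next three estimates also follow from \eqref{local}. Pairs of the same sign contribute $O(\ve^4)$. For pairs of opposite signs, \eqref{speed} allows us to replace $|Z'|^2$ by $4$ with an error $O(\ve^3)$. Since $|H(Z/\ve)-H(\bar Z/\ve)|\le C(|U_\gamma|+|U_\omega|)\eta_\ve(Z)$, we can then replace $Z$ by $\bar Z$ with an error $C\ve^2\sqrt{\kappa(Q)}$.

We average over the phases and divide by $\ve^2$. This gives
\begin{multline*}
0\le2+C\sqrt{\kappa(Q)}+C\ve\\
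+\frac{2\lambda}{\ve^2}\int_{\Omega\times\Omega}\int_0^TH\Big(\frac{\bar Z}\ve\Big)\Big[u_+^2+u_-^2+2u_+u_-\cos\frac{\sqrt2(y-\ty)}\ve\Big]\rho_+\rho_-\,dt,
\end{multline*}
where $u_+,\rho_+$ are evaluated at $(x,y)$ and $u_-,\rho_-$ at $(\tx,\ty)$. The last integral does not depend on $Q$. We set $t=t_*+\ve s_1/2$ and $\ty=y-\ve s_2$, so that $\bar Z/\ve=(s_1,s_2)$, and pass to the limit by dominated convergence and continuity of translations in $L^1$. We obtain $0\le\Xi+C\sqrt{\kappa(Q)}+o(1)$, which proves the claim.
\end{proof}

\subsection{The threshold for lane formation}

We can now put these lemmas together.

\begin{theorem}\label{threshold}
Under the standing assumptions, let $\lambda_c$ be given by \eqref{lambdac}, fix $\lambda>0$, and let $\ve$ be small.
\begin{enumerate}[(i)]
\item Every equilibrium satisfies $|P_Q(h,w)-1|\le C\ve/\min\{h,w\}$ for all $h,w\in[\ve,1]$.
\item If $\lambda<\lambda_c$, minimizers have no lanes: $\cK(Q)=o(\ve^2)$ and, for every $r>0$, $P_Q(h,w)\to1$ uniformly for $h,w\in[r\ve,1]$ as $\ve\to0$. If $\lambda<\lambda_c/2$, this holds for all equilibria.
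\item If $\lambda>\lambda_c$, every local minimizer has lanes: there is $c>0$, independent of $\ve$ and $Q$, and there is $w\in[c\ve,\ve/c]$, such that
\[
P_Q(h,w)\le1-c\qquad\text{for all }h\in[\ve/c,c].
\]
\end{enumerate}
\end{theorem}

For $h=c$, the window in (iii) is a strip along the corridor, of macroscopic length and of width of order $\ve$. By (i), the deficit of opposite agents disappears if this strip is made much wider than $\ve$.

\begin{proof}
Part (i) follows from Lemmas \ref{coarse} and \ref{apriori}. For (ii), Lemmas \ref{reduction}(c) and \ref{spectral} give $\kappa\le(\lambda/\lambda_c)\kappa+o(1)$ for minimizers and $\kappa\le(2\lambda/\lambda_c)\kappa+o(1)$ for equilibria. Hence $\kappa=o(1)$, and we apply Lemma \ref{coarse}.

For (iii), Lemmas \ref{reduction}(c) and \ref{unstable} provide $c_0>0$ such that
\[
c_0\le\Theta_Q(W)=M\int_0^\infty|W'(r)|\big(2r-g_Q([-r,r])\big)dr .
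\]
Since $g_Q\ge0$ and $\int_0^\infty2r|W'|\,dr=2\pi$, the values of $r$ outside a fixed interval $[r_1,r_2]\subset(0,\infty)$ contribute at most $c_0/2$. With $c_1=c_0/(8\pi M)\le1/4$, there is thus $r\in[r_1,r_2]$ such that
\[
g_Q([-r,r])\le2r(1-2c_1).
\]
We take $w=(1-c_1)r\ve$, and $h\ge2R\ve$ with $2R\sqrt h\le c_1r_1$. Suppose that $Z(t)$ is in the window. Then $|t-t_*|\le h/2+R\ve\le h$ and $|y-\ty|\le C\ve$. If $0<t_*<T$, we also have $|Z_2(t_*)|\le w+2R\ve\sqrt h\le r\ve$. Otherwise $t_*$ is within $h$ of $\{0,T\}$, and such pairs have measure at most $Ch\ve$. Therefore
\[
N_Q(h,w)\le(h+2R\ve)\big(2Mr\ve(1-2c_1)+Ch\ve\big).
\]
By Lemma \ref{coarse}, the quotient of the right-hand side by $N_{\bar Q}(h,w)$ tends to $(1-2c_1)/(1-c_1)<1$ as $h\to0$ and $\ve/h\to0$, uniformly in $r$.
\end{proof}

The measure $\nu$ also identifies the pattern which appears at the threshold. Its period is $\sqrt2\pi\ve$, whatever the initial data.

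\begin{theorem}\label{onset}
Let $\varphi$ be a test function and $\theta>0$. If $\lambda>\lambda_c$ is close enough to $\lambda_c$, then for small $\ve$ every minimizer satisfies
\[
\Big|\int\varphi\,dg_Q-\int_\R\varphi(\zeta)\big(1-A_Q\cos(\sqrt2\,\zeta)\big)d\zeta\Big|\le\theta A_Q,
\]
where the amplitude $A_Q:=2\sigma\kappa(Q)/M$ stays away from $0$ as $\ve\to0$.
\end{theorem}

\begin{proof}
The lower bound on $A_Q$ is Lemma \ref{unstable}. Set $\tilde\nu=\nu/(\sigma\kappa(Q))$ and $\Phi(k)=k^2\hat W(k)/\beta\in[0,1]$. By Lemmas \ref{reduction}(c) and \ref{spectral},
\[
\frac{\lambda_c}\lambda-o(1)\le\int\Phi\,d\tilde\nu\le|\tilde\nu|(\R)\le1+o(1),
\]
and hence $\int(1-\Phi)\,d|\tilde\nu|\le1-\lambda_c/\lambda+o(1)$. The function $f(k)=k^2\hat\varphi(k)$ is even, continuous and bounded, while $1-\Phi$ vanishes only at $\pm\sqrt2$ and tends to $1$ at infinity. Thus $|f-f(\sqrt2)\Phi|\le\theta+C(1-\Phi)$, with $C$ depending only on $\varphi$ and $\theta$. It follows that
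\[
\Big|\int f\,d\tilde\nu-2\hat\varphi(\sqrt2)\Big|\le\theta+C\Big(1-\frac{\lambda_c}\lambda\Big)+o(1).
\]
We conclude because $\int\varphi\,d\zeta-\int\varphi\,dg_Q=\frac12A_Q\big(\int f\,d\tilde\nu+o(1)\big)$.
\end{proof}

\section{Complete segregation for strong interactions}

From now on $\lambda$ is large and $\ve$ is any number such that
\begin{equation}\label{regime}
\lambda\ve^2\le\Lambda,
\end{equation}
where $\Lambda$ is a fixed constant. This covers both the limit $\ve\to0$ for fixed $\lambda$ and the kernels of fixed integral. Constants may depend on $\Lambda$ and on the data, but not on $\lambda$ or $\ve$. The relevant length is
\[
\ell:=\ve\log\lambda,
\]
which tends to $0$ as $\lambda\to\infty$. We distinguish the case where the groups are initially apart:
\begin{description}
\item[(Hsep)] there is $t_0>0$ such that $t_*\ge t_0$ on $\spt(\rho_+)\times\spt(\rho_-)$.
\end{description}
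We set $\alpha=0$ if (Hsep) holds, and $\alpha=1/2$ otherwise.

\begin{lemma}\label{construction}
For large $\lambda$ we have $\min\cJ\le C\lambda^\alpha\ell^2$. If (Hsep) holds and $\rho_\pm$ do not depend on $y\in[0,1]$, then $\min\cJ\le\big(\frac m{6t_0}+o(1)\big)\ell^2$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Fix $a\in(0,1/8]$, on which the constants may depend, and let $1/p=\lfloor(1-3a)/\ell\rfloor$. For $y\in[jp,(j+1)p)$, let $\pi_+(y)$ be the endpoint of this interval which is an even multiple of $p$, and $\pi_-(y)$ the other one. The maps $\pi_\pm:[0,1)\to[0,1]$ are nondecreasing. Let $\tau=t_0$ under (Hsep) and $\tau=\lambda^{-1/2}$ otherwise. We consider the admissible measure $Q$ carried by the curves
\[
t\mapsto\big(x\pm t,\ (1-s(t))y+s(t)\pi_\pm(y)\big),\qquad s(t)=\min\{t/\tau,1-a\}.
\]
We have $\cK(Q)\le mp^2/(2\tau)$. If $\rho_\pm$ do not depend on $y$, then $\int_0^1|\pi_\pm(y)-y|^2dy=p^2/3$ gives $\cK(Q)\le mp^2/(6\tau)$.

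\emph{Agents of the same population.} Let them start from $(x,y)$ and $(\tx,y+r)$ with $r>0$, and set $\Pi=\pi_\pm(y+r)-\pi_\pm(y)\ge0$. Their lateral distance is at least $ar+s(t)\Pi$. Their relative speed is $|\Pi-r|/\tau$ until the time $(1-a)\tau$, and $0$ afterwards. Hence
\[
V\le\frac{e^{-(|x-\tx|+ar)/2\ve}}{2\tau}\int_0^1(r^2+\Pi^2)e^{-s\Pi/2\ve}ds\le\frac{e^{-(|x-\tx|+ar)/2\ve}}{2\tau}(r^2+2\ve\Pi).
\]
Since $\int_0^{1-r}\Pi\,dy\le r$, we get $\lambda\cV(Q_\pm,Q_\pm)\le C\lambda\ve^4/\tau\le C\ve^2/\tau$.

\emph{Opposite agents, for $t\ge(1-a)\tau$.} Each agent is within $ap$ of its target, so $|Z_2|\ge(1-2a)p$. We also have $|Z_2|\ge|y-\ty|-2p$. As $(1-3a)p\ge\ell$, these bounds imply $(1-a)|Z_2|\ge\ell+\frac12(|y-\ty|-3p)_+$. Using $|Z|\ge a|Z_1|+(1-a)|Z_2|$ we obtain
\[
\lambda\eta_\ve(Z)\le e^{-a|Z_1|/\ve}\,e^{-(|y-\ty|-3p)_+/2\ve}.
\]
Since $|Z'|=2$, these times contribute at most $C\ve\ell$ to $\cJ(Q)$.

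\emph{Opposite agents, for $t<(1-a)\tau$.} Here $|Z'|\le2+2p/\tau$. Under (Hsep) we have $|Z_1|\ge2at_0$, and the contribution is at most $C\lambda e^{-2at_0/\ve}\le C\ve^2$. Otherwise we use that the densities of $\rho^\pm_t$ are at most $\bar\rho/a$. The contribution is then at most $C\lambda\ve^2(\tau+p^2/\tau)\le C\sqrt\lambda\,\ell^2$.

Summing up proves the first claim. The second follows because $\ve/\ell\to0$, $p/\ell\to1/(1-3a)$, and $a$ is arbitrary.
\end{proof}

Conversely, passing an opposite agent at a distance smaller than $\ell$ is expensive.

\begin{lemma}\label{passing}
Let $\gamma,\omega$ have signs $+$ and $-$. Suppose that, for some interval $J\subset[0,T]$, some $t\in J$ and some $a>0$,
\[
|Z(s)-Z(t)-2(s-t)\be_1|\le a\ell\qquad\text{for all }s\in J,
\]
and that $J$ contains the interval of center $t-Z_1(t)/2$ and length $2a\ell$. Then
\[
\frac12\int_J|Z'|^2\eta_\ve(Z)\,ds\ge a\ell\,\lambda^{-3a}e^{-|Z_2(t)|/\ve}.
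\]
\end{lemma}

\begin{proof}
On the smaller interval we have $|Z|\le|Z_2(t)|+3a\ell$, and $Z_1$ increases by at least $2a\ell$ between its endpoints. The integral of $|Z'|^2$ on it is therefore at least $2a\ell$.
\end{proof}

\begin{theorem}\label{complete}
Under the standing assumptions, let $0<\theta<1-\alpha$. There are $C,c>0$ such that, for large $\lambda$ and under \eqref{regime}, every minimizer satisfies
\begin{align*}
\cM_Q(h,\theta\ell)&\le C\big(\lambda^{-c}+\lambda^{\alpha/2}h\big)&&\text{for }\ell\le h\le1,\\
\cM_Q(h,w)&\ge\cM_0-C\big(\lambda^{\alpha/2}\ell/w\big)^{2/3}&&\text{for }0<w\le h\le1 .
\end{align*}
\end{theorem}

For groups which are initially apart, the cells of width $\theta\ve\log\lambda$ and of any small macroscopic length are thus almost pure, while cells much wider than $\ve\log\lambda$ are as mixed as in the free flow. For general data, almost pure cells of width $\theta\ell$ can be taken of any length $o(\lambda^{-1/4})$, which can still be much larger than $\ell$.

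\begin{proof}
The second inequality follows from Lemmas \ref{coarse} and \ref{construction}. For the first one we may assume $\lambda^{\alpha/2}h\le1$, since $\cM_Q\le mT$. Let $a=(1-\alpha-\theta)/4$ and $J_t=[t-2h,t+2h]$. We say that $\gamma$ is \emph{calm} at time $t$ if $J_t\subset[0,T]$ and $\int_{J_t}|\gamma'-\bar\gamma'|\le a\ell/2$. By the Cauchy-Schwarz and Markov inequalities,
\begin{equation}\label{notcalm}
\int_0^TQ(\text{not calm at }t)\,dt\le Ch+Ch^2\frac{\cK(Q)}{\ell^2}\le C\lambda^{\alpha/2}h .
\end{equation}
Let $n_t^\pm(S)$ be the mass of the curves of sign $\pm$ which are calm and lie in the cell $S$ at time $t$. Lemma \ref{passing} applies to two such curves of opposite signs, and gives $\frac12\int_{J_t}|Z'|^2\eta_\ve(Z)\ge a\ell\lambda^{-3a-\theta}$. Integrating over the pairs and over $t$, and using $\lambda\cV(Q_+,Q_-)\le C\lambda^\alpha\ell^2$, we get
\[
\int_0^T\sum_Sn_t^+(S)\,n_t^-(S)\,dt\le\frac{\lambda^{3a+\theta}}{a\ell}\,4h\,\cV(Q_+,Q_-)\le Ch\ell\,\lambda^{-a}.
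\]
At most $C/(h\ell)$ cells meet $\Omega$. From $\min\{n^+,n^-\}\le\sqrt{n^+n^-}$ and the Cauchy-Schwarz inequality we deduce $\int_0^T\sum_S\min\{n_t^+(S),n_t^-(S)\}\,dt\le C\lambda^{-a/2}$. It remains to add \eqref{notcalm}.
\end{proof}

\section{Periodic lanes in a long corridor}

We finally consider two groups which fill the width of the corridor uniformly and are short compared to the distance between them. Given $q>0$, the assumption is
\begin{description}
\item[(H$q$)] $\rho_\pm$ do not depend on $y\in[0,1]$, $\frac12<m_+/m_-<2$, and on $\spt(\rho_+)\times\spt(\rho_-)$ we have $t_*\in[t_0,(1+q)t_0]\subset(0,T)$.
\end{description}
For example, let $\rho_\pm$ be the indicator functions of the unit squares at the two ends of the corridor, with $L\ge2$, and let $T=2L-1$, so that the groups exchange their places. Then (H$q$) holds with $t_0=L-1$, $q=1/(L-1)$ and $T/t_0\le3$.

The pattern is selected by the following one-dimensional inequality.

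\begin{lemma}\label{gaps}
Let $A_+,A_-\subset[0,1]$ be non-empty closed sets at distance at least $l>0$, and let $d_\pm(y)=\min\{\dist(y,A_\pm)/l,1\}$. Call \emph{gaps} the components of $[0,1]\setminus(A_+\cup A_-)$ with one endpoint in each set, and let $l_1,\dots,l_n\ge l$ be their lengths. Then
\[
\int_0^1(m_+d_+^2+m_-d_-^2)\,dy\ge\frac m3+\frac{2m}3\sum_j(l_j-l)+\Big(\min m_\pm-\frac m3\Big)\Big(1-\sum_jl_j\Big).
\]
\end{lemma}

\begin{proof}
If the segment from $y$ to a point of $A_\pm$ meets $A_\mp$, its length is at least $l$. On a gap, $d_\pm$ is therefore determined by the distance to the endpoint which lies in $A_\pm$, and the integral of $d_\pm^2$ is $l_j-\frac23l=\frac13l_j+\frac23(l_j-l)$. For the same reason, outside the gaps one of $d_+$ and $d_-$ is equal to $1$.
\end{proof}

The coefficient $\min m_\pm-m/3$ is positive exactly when $\frac12<m_+/m_-<2$.

\begin{theorem}\label{periodic}
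Let $\theta>0$. There is $q>0$, depending only on $\theta$, on $m_\pm$ and on an upper bound for $T/t_0$, with the following property. Suppose that the standing assumptions and (H$q$) hold, that $\lambda$ is large, and that \eqref{regime} holds. Then, for every minimizer $Q$, there are points $0\le Y_0<\dots<Y_n\le1$, carrying alternating signs, such that:
\begin{enumerate}[(i)]
\item $|n\ell-1|+\sum_{j=1}^n|Y_j-Y_{j-1}-\ell|\le\theta$, where $\ell=\ve\log\lambda$;
\item except for a set of curves of measure at most $\theta$, the ordinate $y=\gamma_2(0)$ lies in some interval $(Y_{j-1},Y_j)$ and, if $Y$ is the endpoint which has the sign of $\gamma$,
\[
\sup_{t\in[0,T]}\big|\gamma(t)-\bar\gamma(t)-\min\{t/t_0,1\}(Y-y)\be_2\big|\le\theta\ell ;
\]
\item $(1-\theta)\dfrac{m\ell^2}{6t_0}\le\cJ(Q)\le(1+\theta)\dfrac{m\ell^2}{6t_0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take $a>0$ small and $q=a^3/8$, and prove the statement with $O(a^{1/3})$ in place of $\theta$. The constants in $O(\cdot)$ only depend on $m_\pm$ and on the bound for $T/t_0$. Those denoted by $C$ may also depend on $a$, $\Lambda$ and the data.

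We write $\gamma=\bar\gamma+\ell U$, $v=U_2(t_0)$ and $U^0(t)=\min\{t/t_0,1\}\,v\,\be_2$. By orthogonality,
\[
E(\gamma):=\frac{2t_0}{\ell^2}K(\gamma)=t_0\|U'\|_{L^2}^2=v^2+t_0\|(U-U^0)'\|_{L^2}^2 .
\]
For large $\lambda$, Lemma \ref{construction} gives
\begin{equation}\label{budget}
\int E\,dQ\le\frac{2t_0}{\ell^2}\cJ(Q)\le\frac m3+a .
\end{equation}

\emph{Step 1: at time $t_0$ the populations use separated sets of ordinates.} We call \emph{regular} the curves with $E\le1/a$. The others have mass $O(a)$. A regular curve satisfies $|U(t_0)|\le a^{-1/2}$, and $|U(t)-U(t_0)|\le\sqrt{2q/a}=a/2$ on
\[
J:=[(1-q)t_0,(1+2q)t_0]\cap[0,T].
\]
For two regular curves of opposite signs, $t_0-Z_1(t_0)/2$ is within $a^{-1/2}\ell$ of $t_*$, and $t_*$ lies in a fixed compact subset of the interior of $J$. For large $\lambda$ we can thus apply Lemma \ref{passing} with $t=t_0$. It gives $V\ge a\ell\lambda^{a-1}$ whenever $|Z_2(t_0)|\le(1-4a)\ell$. Since $\lambda\cV(Q_+,Q_-)\le C\ell^2$,
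\begin{equation}\label{fewpairs}
(Q_+\otimes Q_-)\big(\gamma,\omega\text{ regular},\ |Z_2(t_0)|\le(1-4a)\ell\big)\le C\ell\lambda^{-a}.
\end{equation}

Partition $[0,1]$ into at most $2/(a\ell)$ intervals of length at most $a\ell$. An interval $I$ is \emph{heavy} for a sign if the regular curves of this sign with $\gamma_2(t_0)\in I$ have mass at least $a^2\ell$. The regular curves whose interval is not heavy for their sign have mass $O(a)$. Set $l=(1-6a)\ell$. A heavy interval is \emph{contested} if an interval which is heavy for the other sign, possibly the same one, lies at distance less than $l$. Each such pair of intervals contributes at least $a^4\ell^2$ to \eqref{fewpairs}, so there are at most $C\lambda^{-a}/\ell$ contested intervals. The regular curves which reach a given interval start within $a^{-1/2}\ell$ of it, and have mass at most $C\ell$. Those which reach contested intervals have therefore mass at most $C\lambda^{-a}\le a$.

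Let $A_\pm$ be the closure of the union of the uncontested intervals which are heavy for the sign $\pm$. We have shown that $\dist(A_+,A_-)\ge l$, and that $\gamma_2(t_0)\in A_\pm$ outside a set of $Q_\pm$-measure $O(a)$. In particular these sets are not empty.

\emph{Step 2: the inequality of Lemma \ref{gaps} is almost an equality.} For a curve of sign $\pm$ set $d=d_\pm(\gamma_2(0))$. If $\gamma_2(t_0)\in A_\pm$, then $v^2\ge(1-6a)^2d^2\ge d^2-12a$. The negative part of $v^2-d^2$ has thus integral $O(a)$. Since $\rho_\pm$ do not depend on $y$,
\[
\int E\,dQ=\int_0^1(m_+d_+^2+m_-d_-^2)\,dy+\int(v^2-d^2)\,dQ+t_0\int\|(U-U^0)'\|_{L^2}^2dQ .
\]
Comparing Lemma \ref{gaps} with \eqref{budget} we obtain (iii), together with
\begin{gather}
\sum_j(l_j-l)=O(a),\qquad1-\sum_jl_j=O(a),\label{rigid1}\\
\int|v^2-d^2|\,dQ=O(a),\qquad\int\|U-U^0\|_\infty^2\,dQ=O(a).\label{rigid2}
\end{gather}

\emph{Step 3: the lanes.} List the gaps in increasing order as $(Y_{j-1},X_j)$ for $j=1,\dots,n$, and set $Y_n=X_n$. We give to each of these points the sign of the set $A_\pm$ which contains it. There is no gap between $X_j$ and $Y_j$, so they have the same sign, and the signs of the $Y_j$ alternate. We have $Y_j-Y_{j-1}=l_j+(Y_j-X_j)$. By \eqref{rigid1}, $\sum_j(Y_j-X_j)=O(a)$ and $nl=1-O(a)$. This proves (i).

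Let $b=a^{1/3}$. We claim that, outside a set of measure $O(b)$, a curve of sign $\pm$ with $\gamma_2(0)=y$ has the following properties.
\begin{itemize}
\item The point $y$ lies in a gap $(Y_{j-1},X_j)$ with $Y_j-X_j\le b\ell$. Indeed, at most $O(a/(b\ell))$ indices violate this inequality, and we use \eqref{rigid1}.
\item The endpoint $X$ of this gap which belongs to $A_\pm$ satisfies $|X-y|\le(1-b)l$, so that $d=|X-y|/l\le1-b$. Indeed, the excluded ordinates have measure $\sum_j(l_j-l+bl)=O(b)$.
\item We have $\gamma_2(t_0)\in A_\pm$ and $|\gamma_2(t_0)-y|<|X-y|+bl$. Indeed, if this inequality fails, then $v^2\ge(1-6a)^2(d+b)^2\ge d^2+b^2/2$. By \eqref{rigid2} this happens on a set of measure $O(a/b^2)=O(b)$.
\item We have $\|U-U^0\|_\infty\le b$, again by \eqref{rigid2}.
\end{itemize}
For such a curve $|\gamma_2(t_0)-y|<l$, so the segment from $y$ to $\gamma_2(t_0)$ does not meet $A_\mp$. It therefore leaves the gap through $X$, and $|\gamma_2(t_0)-X|\le b\ell$. Since $|X-Y|\le b\ell$, the supremum in (ii) is at most $3b\ell$.
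\end{proof}

The model has no congestion cost, so the lanes of Theorem \ref{periodic} are thin lines, and their width should be read as the distance $\ve\log\lambda$ between neighboring ones. For fixed $\lambda$ this is the order $\ve$ predicted in \cite{SS}. For a kernel of fixed integral it becomes $2\ve\log(1/\ve)$ at leading order.

Some questions are not settled here. Above the threshold we prove that lanes appear in local minimizers, but not in the other equilibria, and we prove complete segregation and periodicity only for global minimizers. We do not exclude non-minimizing equilibria with lanes for $\lambda_c/2\le\lambda<\lambda_c$. For initially mixed populations the width is of order $\ve$, but Theorem \ref{complete} only places its dependence on $\lambda$ between $\frac12\log\lambda$ and $C\lambda^{1/4}\log\lambda$.

\end{document}
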